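\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\sPol}{sPol}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\srt}{srt}
\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cl}[1]{\langle #1\rangle}

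\begin{document}

\title[All multi-sorted clones on $\{0,1\}$]{A complete description of multi-sorted clones on a two-element set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
David and Zhuk showed that the surjective part of a multi-sorted clone on $\{0,1\}$ is determined by a small class of canonical relations. They left the description of the clones open, even for two sorts. We give such a description for every number $k$ of sorts. The surjective clones correspond bijectively to \emph{schemes}, which consist of a partition of the sorts, a vector space for each block, and a set of clauses obeying eight rules. Arbitrary clones correspond bijectively to \emph{atlases}, which are compatible families of schemes indexed by the sets of non-constant sorts. Inclusion of clones can be read off these data. Two sharp arity bounds follow. Every relational clone is generated, without universal quantifiers, by clauses and relations of arity at most $\max\{2k,k+3\}$, and this number is optimal for every $k$. For $n\geq 3$, we determine exactly which clones are generated by their $n$-ary operations, which gives a quantitative form of Taimanov's finite basis theorem.
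\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

A clone is a family of operations on a set that includes the projections and is stable under superposition. On two elements all clones are known: by Post's theorem \cite{Post}, they form eight infinite chains together with finitely many further clones. On three elements there are already continuum many \cite{JM}.

Multi-sorted clones on $\{0,1\}$ lie between these two cases. Their members are $k$-tuples of Boolean operations, one for each of $k$ sorts, and they are composed sort by sort. Taimanov \cite{T83,T23} proved that each such $k$-clone is finitely generated, so that there are only countably many. The maximal ones were found by Taimanov and by Romov; see the account in \cite{DZ}. Two subclasses have been classified up to minion homomorphisms: the clones determined by binary relations, by Barto and Kapytka \cite{BK}, and the products of Boolean clones, by Ol\v{s}\'ak \cite{Olsak}. Both papers regard the general classification as open.

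The work closest to ours is that of David and Zhuk \cite{DZ}. It builds on Zhuk's theorem \cite{Zhuk} that every $k$-clone is defined by disjunctions of linear equations. David and Zhuk proved that seven types of \emph{canonical relations} suffice if universal quantifiers are allowed in definitions \cite[Theorem 3.2]{DZ}. Allowing these quantifiers amounts to considering only surjective operations. By splitting off the operations with a constant component, they then embedded the lattice of $k$-clones into a product of simpler posets \cite[Theorems 5.7 and 5.8]{DZ}.

Two questions remain. The first is which sets of canonical relations are closed; \cite{DZ} offers a procedure for testing a given set, but no description. The second is how non-surjective operations can be attached to the surjective part. For $k\geq2$ this involves more than adding constants. For example, consider
\[
u=0\ \lor\ x+y+z+w=0,
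\]
where $u$ is of the second sort and the other variables are of the first. This relation forces the first component of an operation to be affine, unless the second component is constantly $0$. The complete description is left open in \cite{DZ} even for $k=2$.

\subsection{Main results}

We answer both questions for all $k$.

The first result, Theorem~\ref{thm:scheme}, is an isomorphism between the lattice of quantified relational clones and an explicitly ordered set of \emph{schemes}. A scheme partitions the sorts into blocks, records the linear equations of each block by a vector space over $\F$, and specifies a downset of clauses in $\N_0^{3k}$. These data are subject to eight rules, and the theorem shows that there are no other constraints.

The main result, Theorem~\ref{thm:main}, describes all $k$-clones. The \emph{pattern} of an operation records which of its components are constant, and with what values. We show that a clone consists exactly of the operations whose pattern lies in a monoid $P$ and whose non-constant part obeys a scheme $\Sigma_I$, where $I$ is the set of non-constant sorts. Three conditions characterize the families $(P,(\Sigma_I))$ that arise. Every clone has exactly one such family, and inclusion of clones is the componentwise comparison of the families. The embeddings of \cite{DZ} are thus replaced by an isomorphism.

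The description is by parameters and not by a diagram. This is to be expected, since every nonempty downset in $\N_0^k$ and every monoid of patterns occurs. The parameters are finite objects, and their admissibility is decided by finitely many direct tests (Remark~\ref{rem:finite}).

Our proofs use the calculus of disjunctions of equations from \cite{Zhuk,DZ}, whose results we recall in Section~\ref{sec:def}. The idea of sorting operations by their constant components is also present in \cite{DZ}.

\subsection{Applications}

\begin{enumerate}
\item We obtain a version of the canonical relation theorem without universal quantifiers. Every relational clone is generated by its canonical relations of type (c7) from \cite{DZ} and its relations of arity at most $\max\{2k,k+3\}$. This bound is optimal for every $k$ (Theorem~\ref{thm:rel}).
\item For $n\geq 3$, a $k$-clone $\C$ is generated by its $n$-ary operations if and only if $n\geq r(\C)$, where $r(\C)$ is the length of a certain missing clause (Theorem~\ref{thm:order}). This makes Taimanov's theorem quantitative, with no additional dependence on $k$.
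\item For $k=1$, the description reduces to a short table, which reproduces Post's list (Subsection~\ref{sec:post}).
\end{enumerate}

\subsection{Structure of the paper}

Section~\ref{sec:def} contains the definitions and the known results that we use. Section~\ref{sec:schemes} treats quantified relational clones, and Section~\ref{sec:lattice} treats arbitrary clones. The arity bounds are in Section~\ref{sec:arity}. The longer lemmata are stated where they are needed and proved in Section~\ref{sec:proofs}.

\section{Main definitions and preliminaries}\label{sec:def}

\begin{convention}
We fix $k\geq 1$ and the set of sorts $E_k=\{1,\dots,k\}$, and we identify $\{0,1\}$ with $\F$. Every variable has a sort, which we sometimes show as a superscript. Relations are considered up to renaming of variables within their sorts and up to dummy variables. The set of sorts of the non-dummy variables of $\rho$ is $\srt\rho$. The full and the empty relation are $\top$ and $\bot$. All notions below also apply with a subset $I\subseteq E_k$ as the set of sorts.
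\end{convention}

\begin{definition}[Clones, relational clones]
A \emph{$k$-operation} of arity $n\geq1$ is a tuple $\bs f=(f_1,\dots,f_k)$ of $n$-ary Boolean operations. It is \emph{surjective} if no $f_i$ is constant. A \emph{$k$-clone} is a set of $k$-operations that contains the projections and is closed under componentwise composition. When $\bs f$ is applied to tuples of a relation, $f_i$ acts on the variables of sort $i$. The operators $\Pol$, $\sPol$ and $\Inv$ give the polymorphisms, the surjective polymorphisms and the invariant relations.

A \emph{relational clone} is a set of relations that contains $\bot$ and the equality on each sort and is closed under primitive positive (pp) formulas, that is, formulas using $\land$ and $\exists$. It is \emph{quantified} if it is also closed under $\forall$.
\end{definition}

\begin{theorem}[\cite{Geiger,BKKR,Romov,BBCJK}; see {\cite[Section 6]{DZ}}]\label{thm:galois}
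The operators $\Pol$ and $\Inv$ are mutually inverse anti-isomorphisms between the lattices of relational clones and of $k$-clones. The quantified relational clone generated by $S$ is $\Inv\sPol S$.
\end{theorem}

\begin{definition}[Equations]
An \emph{equation} $\eps$ is an expression $x_1+\dots+x_n=b$ with $n\geq0$ distinct variables. Its \emph{class} is $[\eps]=(\bs v,b)\in\F^k\times\F$, where $v_i$ is the parity of the number of variables of sort $i$. We write $\eps\oplus\eps'$ for the side-by-side sum, so that $[\eps\oplus\eps']=[\eps]+[\eps']$. The class of $0=1$, and of $x^i+y^i=1$, is denoted by $\nu$.
\end{definition}

\begin{observation}\label{obs:affine}
If $\bs f$ preserves an equation with at least three variables, then $f_i=\ell+t_i$ for all its sorts $i$, with a common linear form $\ell$ and constants $t_i$. An operation of this form preserves an equation of class $(\bs v,b)$ with at least one variable if and only if
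\begin{equation}\label{eq:affine}
\bs v\cdot\bs t=b\,(1+\ell(1,\dots,1)).
\end{equation}
\end{observation}

\begin{proof}
Two variables of the equation, of sorts $i$ and $j$, can be given arbitrary rows $\bs x,\bs y$, and adding the same $\bs h$ to both rows keeps the equation true. Hence $f_i(\bs x+\bs h)+f_i(\bs x)=f_j(\bs y+\bs h)+f_j(\bs y)$ for all $\bs x,\bs y,\bs h$. This gives the first assertion. The second follows by substitution.
\end{proof}

\begin{definition}[Clauses]
The \emph{atoms} of sort $i$ are the two \emph{literals} $0_i$ and $1_i$, which stand for $x^i=0$ and $x^i=1$, and the atom $e_i$, which stands for $x^i=y^i$. The opposite of a literal $\lambda$ is $\bar\lambda$. For an atom $\alpha$ of sort $i$ we put $e_\alpha=e_i$.

A \emph{clause} is a finite multiset of atoms, that is, an element of $\N_0^{3k}$. It stands for the disjunction of its atoms, written in pairwise distinct variables. We write clauses additively and order them by inclusion. The empty clause is $\bot$. A clause is \emph{pure} if it consists of literals.
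\end{definition}

The clause $c+2\alpha$ pp-defines $c+\alpha$, by identification of variables. The clause $c+0_i+1_i$ pp-defines $c+e_i$, by a conjunction of two copies.

\begin{definition}[Key relations]
A \emph{key relation} is a disjunction of equations. Apart from $\top$, it is the complement $\rho=\neg W$ of a nonempty affine subspace $W$. A non-dummy variable of $\rho$ is \emph{fixed} if it is constant on $W$, and \emph{moving} otherwise. The \emph{literals of $\rho$} are the literals on the fixed variables that are false on $W$. The \emph{equations of $\rho$} are the equations in one or more moving variables that are false throughout $W$. Each of them has at least two variables, and every moving variable occurs in one of them.

Gauss--Jordan elimination gives
\begin{equation}\label{eq:normal}
\rho\ =\ c\ \lor\ x_1=\ell_1(\bs y)\ \lor\dots\lor\ x_m=\ell_m(\bs y).
\end{equation}
Here $c$ is the clause of the literals of $\rho$, the \emph{pivots} $x_j$ and the variables $\bs y$ are the moving variables, and the $\ell_j$ are non-constant affine functions. We call $m$ the \emph{rank} of $\rho$. If $s_j$ is the sort of $x_j$, then $c+e_{s_1}+\dots+e_{s_m}$ is called a \emph{shadow} of $\rho$. It may depend on the choice of pivots.
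\end{definition}

Every equation that is false throughout $W$ is a sum of disjuncts of $\rho$ and possibly of $0=1$. For a non-dummy variable $x$ we can write $\rho=\eps\lor\sigma$, where $\eps$ is a literal or an equation of $\rho$ and $x$ occurs only in $\eps$. Then $\forall x\,\rho=\sigma$. If $\rho'=\eps'\lor\sigma'$ is written in the same way and shares only $x$ with $\rho$, then the \emph{composition} of $\rho$ and $\rho'$ along $x$ is
\begin{equation}\label{eq:comp}
\exists x\,(\rho\land\rho')\ =\ (\eps\oplus\eps')\lor\sigma\lor\sigma'.
\end{equation}

\begin{theorem}[\cite{Zhuk,DZ}]\label{thm:tools}
\leavevmode
\begin{enumerate}
\item Let $K$ be a set of key relations that contains $\top$, $\bot$ and the equalities and is closed under identification of variables and composition. Then the conjunctions of members of $K$ form a relational clone. It is quantified if $K$ is also closed under $\forall$.
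\item Every member of a relational clone $S$ is a conjunction of key relations from $S$ in the same variables.
\item A key relation pp-defines each of its shadows.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Lemma 4.2]{DZ}. Part (2) follows from (1) and the fact that key relations generate $S$ \cite[Section 2.2]{Zhuk}. Part (3) is \cite[Lemma 3.5]{DZ}: take the conjunction of the $2^m$ copies of \eqref{eq:normal} with $x_j\in\{u_j,v_j\}$, and quantify $\bs y$ existentially.

\begin{corollary}\label{cor:sep}
Let $S$ be a relational clone, and let $\bs a,\bs t_1,\dots,\bs t_n$ be tuples on the same variables. Either $\bs a=\bs f(\bs t_1,\dots,\bs t_n)$ for some $\bs f\in\Pol S$, or some key relation in $S$ contains all $\bs t_j$ and omits $\bs a$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:tools}(2) to the relation $\{\bs f(\bs t_1,\dots,\bs t_n)\mid\bs f\in\Pol S\}$, which lies in $S$.
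\end{proof}

\begin{lemma}\label{lem:shadow}
Let $W\neq\emptyset$ be an affine subspace, and let $c$ be a clause in some of its variables that is false throughout $W$. Then a clause $d\geq c$ arises from some shadow of $\neg W$ by replacing zero or more pairs $0_i+1_i$ with $e_i$.
\end{lemma}

\begin{proof}
The literals of $c$ are literals of $\neg W$. For an atom $x=y$ of $c$ we have $x\neq y$ on $W$. So either $x$ and $y$ are both fixed and contribute a pair $0_i+1_i$, or both are moving. The atoms $x_j=y_j$ of the second kind are equations of $\neg W$ in disjoint sets of variables. Hence all these $x_j$ can be chosen as pivots.
\end{proof}

\section{Schemes and quantified relational clones}\label{sec:schemes}

\begin{definition}[Schemes]\label{def:scheme}
A \emph{scheme} $\Sigma$ on $I\subseteq E_k$ consists of the following data.
\begin{itemize}
\item A partition of $I$ into \emph{blocks}, each marked \emph{linear} or \emph{nonlinear}.
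\item For each block $B$, a subspace $H_B\leq\F^B\times\F$. If $B$ is nonlinear, the projection of $H_B$ to $\F^B$ must be the space of all vectors of even weight.
\item A downset $D$ of clauses with sorts in $I$, containing the empty clause and every $e_i$, $i\in I$.
\end{itemize}
An \emph{atom of $B$} is an atom whose sort lies in $B$. For literals $\lambda,\mu$ of $B$ we write $\lambda\sim\mu$ if $[\lambda]+[\mu]\in H_B$, and we write $e_i\sim e_j$ for all $i,j\in B$. The following must hold for all clauses $c,d$, atoms $\alpha,\beta$ and literals $\lambda,\mu$.
\begin{enumerate}[label=\textup{(s\arabic*)}]
\item If $c+\alpha\in D$ and $\alpha\sim\beta$, then $c+\beta\in D$.
\item If $c+\lambda\in D$ and $d+\bar\lambda\in D$, then $c+d\in D$.
\item If $c+e_\alpha\in D$ and $d+\alpha\in D$, then $c+d+\alpha\in D$.
\item If $c+\lambda+\bar\lambda\in D$, then $c+e_\lambda\in D$.
\item If $\lambda+e_\lambda\in D$, then $\bar\lambda\in D$.
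\item If $\lambda+\bar\mu\in D$ and $\bar\lambda+\mu\in D$, then $\lambda\sim\mu$.
\item If $e_i+e_j\in D$, then $i$ and $j$ lie in the same linear block $B$, and $\nu\in H_B$.
\item Let $\lambda$ be a literal of a linear block $B$. Then $\lambda\in D$ if and only if $[\lambda]\in H_B$. Moreover, $c+\lambda\in D$ implies $c+e_\lambda\in D$.
\end{enumerate}
We write $\Sigma\leq\Sigma'$ if $D\subseteq D'$ and every block $B$ of $\Sigma$ lies in a block $B'$ of $\Sigma'$ such that $H_B\subseteq H_{B'}$ and $B'$ is linear whenever $B$ is.
\end{definition}

Rule (s2) is propositional resolution.

\begin{definition}[Relations of a scheme]\label{def:K}
Let $B$ be a block of $\Sigma$ and let $i\in B$. A \emph{valid equation of $B$} is an equation with sorts in $B$ and class in $H_B$ that has at least two variables, and exactly two if $B$ is nonlinear. An atom $\alpha$ \emph{guards} $B$ if $\alpha+e_i\in D$. The block $B$ is \emph{unary} if $2e_i\in D$. By (s1), neither notion depends on $i$. By (s7), a unary block is linear and has $\nu\in H_B$.

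Let $S(\Sigma)$ be the quantified relational clone generated by $D$ and the valid equations. Let $K(\Sigma)$ consist of $\top$, the pure clauses in $D$, and the key relations $\rho$ of rank $m\geq1$ for which there is a block $B$, the \emph{block of $\rho$}, such that
\begin{itemize}
\item all equations of $\rho$ are valid equations of $B$,
\item all literals of $\rho$ guard $B$, and
\item $B$ is unary if $m\geq2$.
\end{itemize}
\end{definition}

Two sorts lie in the same block exactly when they occur in a common valid equation. A block is linear exactly when it has a valid equation with at least three variables, and $H_B$ is spanned by the classes of the valid equations of $B$. Hence $\Sigma\leq\Sigma'$ if and only if all clauses and valid equations of $\Sigma$ are clauses and valid equations of $\Sigma'$.

\begin{theorem}\label{thm:scheme}
The mapping $\Sigma\mapsto S(\Sigma)$ is an order isomorphism from the set of schemes on $I$ onto the lattice of quantified relational clones with sorts $I$. The key relations in $S(\Sigma)$ are exactly the members of $K(\Sigma)$.
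\end{theorem}

The proof rests on four lemmata, which are proved in Subsection~\ref{sec:proofs3}.

\begin{lemma}\label{lem:guards}
Let $B$ be a block of a scheme $\Sigma$, and let $g$ be a clause all of whose atoms guard $B$.
\begin{enumerate}
\item If $d\in D$ contains an atom of $B$, then $g+d\in D$. In particular, $g\in D$.
\item Suppose that $B$ is linear and $g$ is pure. Let $\eps$ be an equation of any length, in new variables with sorts in $B$, such that $[\eps]\in H_B$. Then $g\lor\eps\in K(\Sigma)$.
\item Suppose that $B$ is unary. A literal of $B$ guards $B$ if and only if its class lies in $H_B$. Every disjunction of literals guarding $B$ and of equations with sorts in $B$ and classes in $H_B$ lies in $K(\Sigma)$, even if the disjuncts share variables.
\item If $\alpha+\beta\in D$ and neither $\alpha$ nor $\beta$ is a literal of a nonlinear block, then $\alpha$ and $\beta$ are atoms of the same unary block.
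\item We have $D\subseteq K(\Sigma)$, and all shadows of members of $K(\Sigma)$ lie in $D$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:closed}
The set $K(\Sigma)$ is closed under identification of variables, composition and universal quantification.
\end{lemma}

\begin{lemma}\label{lem:extract}
For every quantified relational clone $S$ there is a scheme $\Sigma$, the \emph{scheme of $S$}, whose clauses are the clauses in $S$ and whose valid equations are the equations in $S$ with at least two variables. The key relations in $S$ are exactly the members of $K(\Sigma)$.
\end{lemma}

\begin{lemma}\label{lem:nonew}
If a clause is a conjunction of members of $K(\Sigma)$, then it lies in $D$. If an equation with at least two variables is such a conjunction, then it is valid.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
Let $\Sigma$ be a scheme. By Lemma~\ref{lem:closed} and Theorem~\ref{thm:tools}(1), the conjunctions of members of $K(\Sigma)$ form a quantified relational clone. It contains $D$ and the valid equations, hence $S(\Sigma)$. By Lemma~\ref{lem:nonew}, the scheme of $S(\Sigma)$ is therefore $\Sigma$.

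By Lemma~\ref{lem:extract} and Theorem~\ref{thm:tools}(2), a quantified relational clone is determined by its scheme. So the mapping is a bijection, and the key relations are as stated. The assertion on the order follows from the paragraph after Definition~\ref{def:K}.
\end{proof}

\section{The lattice of all multi-sorted clones}\label{sec:lattice}

\subsection{Patterns and atlases}

\begin{definition}[Patterns]
A \emph{pattern} is an element $\pi\in\{0,1,*\}^k$. We view it as a unary $k$-operation, with $0$ and $1$ denoting constants and $*$ the identity. Its \emph{support} is $\supp\pi=\{i\mid\pi_i=*\}$. A tuple \emph{agrees} with $\pi$ if every variable of a sort $i\notin\supp\pi$ has the value $\pi_i$. The pattern $\pi(\bs f)$ of an operation has $i$-th entry $b$ if $f_i$ is the constant $b$, and $*$ if $f_i$ is not constant.
\end{definition}

\begin{lemma}\label{lem:const}
Let $\rho$ be a key relation, and suppose that $f_i$ is constant for some $i\in\srt\rho$. Then $\bs f$ preserves $\rho$ if and only if every tuple agreeing with $\pi(\bs f)$ lies in $\rho$. In particular, $\bs f$ preserves $\rho$ if and only if $\pi(\bs f)$ does.
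\end{lemma}

\begin{proof}
All values of $\bs f$ agree with $\pi(\bs f)$, so the condition is sufficient. Conversely, let $\bs a\notin\rho$ agree with $\pi(\bs f)$. Then $\bs a=\bs f(\bs t_1,\dots,\bs t_n)$ for some tuples $\bs t_j$. Choose a non-dummy variable of sort $i$, and flip its value in each $\bs t_j\notin\rho$. Since the complement of $\rho$ is affine, all $\bs t_j$ now lie in $\rho$. The value of $\bs f$ is still $\bs a$.
\end{proof}

Let $P$ be a monoid of patterns under composition, containing $(*,\dots,*)$. Then $\I=\{\supp\pi\mid\pi\in P\}$ contains $E_k$ and is closed under intersection. For a relation $\rho$, let $\cl\rho$ be the least member of $\I$ containing $\srt\rho$.

\begin{definition}[Atlases]\label{def:atlas}
Let $P$ and $\I$ be as above. For each $I\in\I$, let $\Sigma_I$ be a scheme on $I$, with set of clauses $D_I$. A key relation $\rho$ is \emph{global} if it is preserved by $P$ and lies in $K(\Sigma_{\cl\rho})$. A clause $c\in D_I$ is \emph{saturated} if $c+\alpha\notin D_I$ for every atom $\alpha$ not occurring in $c$. For a block $B$ of $\Sigma_I$, let $g_B$ be the clause containing each guard of $B$ once.

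The pair $\A=(P,(\Sigma_I)_{I\in\I})$ is an \emph{atlas} if the following hold.
\begin{enumerate}[label=\textup{(a\arabic*)}]
\item If $I,J\in\I$ and $I\subseteq J$, then $\Sigma_I\leq\Sigma_J$.
\item For each $I\in\I$, the saturated clauses of $D_I$ are global. So are the relations $g_B\lor\eps$, where $B$ is a block of $\Sigma_I$ and $\eps$ is a valid equation of $B$ in new variables.
\item Every pattern outside $P$ fails to preserve some global relation that has at most two variables of each sort.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
For an atlas $\A=(P,(\Sigma_I)_{I\in\I})$, put
\begin{equation}\label{eq:main}
\C(\A)=\bigl\{\bs f\bigm|\pi(\bs f)\in P,\ \ \bs f|_I\in\sPol S(\Sigma_I)\text{ for }I=\supp\pi(\bs f)\bigr\}.
\end{equation}
\begin{enumerate}
\item The mapping $\A\mapsto\C(\A)$ is a bijection from the set of atlases onto the set of all $k$-clones on $\{0,1\}$.
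\item The key relations in $\Inv\C(\A)$ are exactly the global ones.
\item We have $\C(\A)\subseteq\C(\A')$ if and only if $P\subseteq P'$ and $\Sigma'_I\leq\Sigma_I$ for all $I\in\I$.
\end{enumerate}
\end{theorem}

We attach data to a $k$-clone $\C$ as follows. Let $S=\Inv\C$, and let $P$ be the monoid of the patterns that belong to $\C$. For $I\in\I$, let $S_I$ be the quantified relational clone with sorts $I$ generated by the members of $S$ whose sorts lie in $I$. Let $\Sigma_I$ be its scheme. We denote the resulting pair by $\A(\C)$. The second and third of the following lemmata are proved in Subsection~\ref{sec:proofs4}.

\begin{lemma}\label{lem:local}
The clone $\C$ equals the set \eqref{eq:main} formed from $\A(\C)$, and the key relations in $S$ are exactly the global ones.
\end{lemma}

\begin{proof}
Let $\bs f$ be an operation and let $I=\supp\pi(\bs f)$. By Lemma~\ref{lem:const}, $\bs f$ and $\pi(\bs f)$ preserve the same key relations $\rho$ with $\srt\rho\not\subseteq I$. The remaining key relations are all preserved by $\pi(\bs f)$. Hence $\bs f\in\C$ if and only if $\pi(\bs f)\in P$ and $\bs f|_I$ preserves the members of $S$ with sorts in $I$. This is the first assertion.

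Key relations in $S$ are global by Theorem~\ref{thm:scheme}. Conversely, let $\rho$ be global and $\bs f\in\C$. If $\bs f$ is constant on a sort of $\rho$, it preserves $\rho$ by Lemma~\ref{lem:const}. Otherwise $\supp\pi(\bs f)\supseteq\cl\rho$, so $\bs f$ preserves $S_{\cl\rho}$, which contains $\rho$.
\end{proof}

\begin{lemma}\label{lem:A2}
The pair $\A(\C)$ satisfies \textup{(a2)}.
\end{lemma}

\begin{lemma}\label{lem:global}
If \textup{(a1)} holds, then the set of global relations is closed under identification of variables and composition.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\C$ be a $k$-clone. Condition (a1) for $\A(\C)$ is clear, and (a2) is Lemma~\ref{lem:A2}. For (a3), take two variables of each sort, and let $\bs t$ give them the values $0$ and $1$. If $\pi\notin P$, then no unary operation of $\C$ sends $\bs t$ to $\pi(\bs t)$. Corollary~\ref{cor:sep} gives a key relation in $S$ that contains $\bs t$ and omits $\pi(\bs t)$. So $\A(\C)$ is an atlas, and $\C(\A(\C))=\C$ by Lemma~\ref{lem:local}.

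Conversely, let $\A$ be an atlas. By Lemma~\ref{lem:global} and Theorem~\ref{thm:tools}(1), the conjunctions of global relations form a relational clone $S$. We show that $\A(\Pol S)=\A$. The patterns in $\Pol S$ are exactly those in $P$, by the definition of global relations and (a3).

Fix $I\in\I$. A member of $S$ with sorts in $I$ is a conjunction of global relations $\rho$ with $\cl\rho\subseteq I$. Thus $S_I\subseteq S(\Sigma_I)$ by (a1). Every clause of $D_I$ lies below a saturated one, and a valid equation $\eps$ arises from $g_B\lor\eps$ by universal quantification. Thus $S(\Sigma_I)\subseteq S_I$ by (a2). Hence $\A(\Pol S)=\A$, and $\C(\A)=\Pol S$ by Lemma~\ref{lem:local}. This proves (1) and (2).

In (3), necessity follows from the definition of $\A(\C)$, and sufficiency from \eqref{eq:main}.
\end{proof}

\begin{remark}[Finite form of the conditions]\label{rem:finite}
By Dickson's lemma \cite{Dickson}, a downset of clauses is a finite union of maximal \emph{boxes} $\{c\mid c\leq u\}$, where $u\in(\N_0\cup\{\infty\})^{3k}$. A box lies in such a union only if it lies in one of its members. So an atlas is a finite object, and (s1)--(s8) and (a1) can be tested on the maximal boxes.

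A saturated clause lies in a maximal box with the same atoms, and all large enough clauses of a maximal box are saturated. The first half of (a2) therefore makes two demands on each maximal box $u$ of $D_I$. It must lie in $D_{\cl u}$, and no pattern in $P$ may make a literal of $u$ false without making an atom of $u$ true. The second half of (a2) depends only on the sorts and the class of $\eps$ and on whether $\eps$ is binary. Condition (a3) concerns finitely many relations, listed in Definition~\ref{def:K}. None of these tests involves computing a closure.
\end{remark}

\begin{remark}
Every monoid $P$ of patterns occurs, namely in the clone generated by $P$. Every nonempty downset of clauses in the literals $0_1,\dots,0_k$ occurs too. Together with the $e_i$, it forms a scheme whose blocks are nonlinear singletons with $H_B=0$.
\end{remark}

\subsection{One sort and Post's lattice}\label{sec:post}

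As an illustration, we list the solutions for $k=1$. We write $e=e_1$ and $H=H_{\{1\}}$, and $\lambda$ is either literal. The last column counts the atlases, that is, the pairs of a scheme and an admissible $P\subseteq\{0,1,*\}$.

\begin{center}\small
\begin{tabular}{llll}
\hline
Block & $H$ & $D$ is the downset given by & Clones\\ \hline
nonlinear & $0$ & $e$ and any set of single literals & $4$\\
nonlinear & $0$ & $e,\ 0_1+1_1$ & $4$\\
nonlinear & $0$ & $e,\ r\lambda$ \quad ($2\leq r\leq\infty$) & $1$ per $\lambda,r$\\
nonlinear & $0$ & $e,\ r\lambda,\ \bar\lambda$ \quad ($2\leq r\leq\infty$) & $1$ per $\lambda,r$\\
nonlinear & $0$ & $e,\ r\lambda,\ \lambda+\bar\lambda$ \quad ($2\leq r\leq\infty$) & $2$ per $\lambda,r$\\
nonlinear & $0$ & $\infty\lambda+e,\ \infty\lambda+\bar\lambda$ & $4$ per $\lambda$\\
nonlinear & $\{0,\nu\}$ & $e$, all pure clauses of length $r$ \ ($r\leq2$) & $3$\\
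linear, not unary & any & $e$, the literals with class in $H$ & $5$\\
unary & $\{0,\nu\}$ & $\infty e$ & $2$\\
unary & $\F^2$ & all clauses & $4$\\ \hline
\end{tabular}
\end{center}

These are Post's eight chains with their limits, and his thirty other clones.

\section{Sharp arity bounds}\label{sec:arity}

\subsection{Generating relations}

A pure clause is \emph{unate} if it contains no two opposite literals. The nonempty unate clauses are the canonical relations of type (c7) in \cite{DZ}.

\begin{theorem}\label{thm:rel}
Let $N=\max\{2k,k+3\}$. Every relational clone is generated under pp formulas by its unate clauses and its key relations of arity at most $N$. For every $k$, there is a relational clone that is not generated by its unate clauses and its relations of arity less than $N$.
\end{theorem}

\begin{proof}
Let $S$ be a relational clone, and let $S^\circ$ be generated by the stated relations. By (a3), $\Pol S$ and $\Pol S^\circ$ have the same patterns. Fix $I\in\I$ and put $T=S^\circ_I$. It suffices to show that $T$ contains the valid equations and the clauses of $\Sigma_I$. We first treat the valid equations and the clauses $\alpha+e_i$, one block $B$ at a time.

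\emph{Suppose that $B$ is not unary.} By (s7) and (s2), $g_B$ is unate, so it has at most $k$ atoms. If $B$ is linear, it has at most $k-|B|$ atoms by Lemma~\ref{lem:guards}(4). Hence $g_B\lor\eps$ has arity at most $k+3$ if $\eps$ is binary, or if $B$ is linear and $\eps$ has at most $\max\{4,|B|\}$ variables. By (a2), these relations lie in $T$ when $\eps$ is valid. The choice $\eps=e_i$ gives the guards. In the linear case we obtain all equations $x^i+y^i+u^j+v^j=0$ with $i,j\in B$, and an equation of each class in $H_B$. By Observation~\ref{obs:affine}, these generate all valid equations of $B$.

\emph{Suppose that $B$ is unary.} Let $h$ be the part of $g_B$ with sorts outside $B$. It is unate by (s7) and (s4). The clause $d=h+\sum_{i\in B}e_i$ therefore has arity at most $2k$. Since $\nu\in H_B$, the literals of $B$ in $g_B$ come in opposite pairs. We replace each pair by $e_i$ and merge repeated atoms. By (a2), this gives $d\lor\eps\in S$ for every valid equation $\eps$ of $B$. In particular $d\in T$. If $|B|=1$, then also $d+e_i\in T$, as its arity is at most $k+3$. So $B$ lies in a unary block of the scheme of $T$, and every $\bs f\in\sPol T$ has the form $f_i=x_p+t_i$ on $B$.

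Let $\eps$ be valid of class $(\bs v,b)$. If $\bs v=0$, then $\bs f$ preserves $\eps$ by \eqref{eq:affine}. Otherwise, write the atom $e_i$ of $d$ as $x_i=y_i$, and identify all variables of sort $i$ in $\eps$ with $x_i$. We obtain $d\lor\sum v_ix_i=b$, which has arity at most $2k$ and so lies in $T$. After deleting $h$, we see that translation by $\bs t$ preserves the nonempty subspace given by $y_i=x_i+1$ and $\sum v_ix_i=b+1$. Thus $\bs v\cdot\bs t=0$, and again $\bs f$ preserves $\eps$. So $T$ contains the valid equations of $B$. The guards of $B$ are also guards in $T$: those in $d$ directly, and the literals of $B$ by Lemma~\ref{lem:guards}(3).

By Lemma~\ref{lem:guards}(1), $T$ now contains all clauses of $D_I$ that are not pure. Let $c$ be a saturated pure clause, so that $c\in S$. If $c$ is unate, it lies in $T$. Otherwise $c=0_i+1_i+g$, and by (s4) the atoms of $g$ guard the block of $i$. Merging repeated atoms of $c$ gives a member of $S$ of arity at most $2k$. Hence $0_i+1_i\in T$, and $c\in T$ by Lemma~\ref{lem:guards}(1). This proves $S^\circ=S$.

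For optimality we give two examples. By Theorem~\ref{thm:tools}(2), only key relations need to be considered. In both examples, every operation can be turned into a polymorphism by making any one prescribed component constantly $0$. So an invariant relation that misses some sort is preserved by all operations.

Let $k\geq2$, and let $S$ be generated by $e_1+\dots+e_k$. This clause is preserved by all non-surjective operations, but not by all operations. Let $\rho\in S$ be a key relation involving all sorts. By Lemma~\ref{lem:const}, $\rho$ becomes true when all variables of any one sort are set to $0$, and also when they are set to $1$. So $\rho$ is not unate and has at least two variables of each sort. Thus arity $2k$ is needed.

Now let $k\geq1$, and let $S$ be generated by
\[
x^1+y^1+z^1+w^1=0\ \lor\ u^2=0\ \lor\dots\lor\ u^k=0 .
\]
Consider the scheme $\Sigma$ with singleton blocks, of which only $\{1\}$ is linear, and with all $H_B=0$. Its clauses are the $e_i$ and the box $e_1+\infty0_2+\dots+\infty0_k$. The rules are immediate, and $S\subseteq S(\Sigma)$. A member of $K(\Sigma)$ involving sort $1$ has the form $g\lor x_1+\dots+x_{2m}=0$, where $m\geq1$ and $g$ is a clause in $0_2,\dots,0_k$. It is not unate. If it involves all sorts and has arity less than $k+3$, then $m=1$, so it is preserved by $(\land,\dots,\land)$. This operation does not preserve the generator of $S$. Thus arity $k+3$ is needed.
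\end{proof}

\subsection{Generating operations}

\begin{definition}
Let $\C$ be a $k$-clone with atlas $(P,(\Sigma_I))$. We define $r(\C)$ as the least $r\geq0$ with the following property: every pure clause $c\notin D_{\cl c}$ that is preserved by $P$ has a subclause of length at most $r$ outside $D_{\cl c}$.
\end{definition}

By Dickson's lemma, each $D_I$ has only finitely many minimal non-members. Hence $r(\C)$ is finite, and the next theorem implies Taimanov's.

\begin{theorem}\label{thm:order}
Let $n\geq3$. A $k$-clone $\C$ is generated by its $n$-ary operations if and only if $n\geq r(\C)$.
\end{theorem}

We use the following lemma, proved in Subsection~\ref{sec:proofs5}.

\begin{lemma}\label{lem:lowarity}
Let $n\geq3$, and let $S$ be a quantified relational clone. Let $S'$ consist of the relations preserved by all $n$-ary members of $\sPol S$. Then the schemes of $S$ and $S'$ have the same valid equations, the same guards, and the same pure clauses of length at most $n$.
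\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Suppose that $n<r(\C)$. Then $P$ preserves a pure clause $c\notin D_{\cl c}$ all of whose subclauses of length at most $n$ lie in $D_{\cl c}$. By Theorem~\ref{thm:main}(2), $c\notin\Inv\C$. Let $\bs f\in\C$ be $n$-ary. If $\bs f$ is constant on a sort of $c$, it preserves $c$ by Lemma~\ref{lem:const}. Otherwise it preserves $D_{\cl c}$. Any $n$ tuples in $c$ satisfy a common subclause of length at most $n$, so again $\bs f$ preserves $c$. Hence the $n$-ary operations do not generate $\C$.

Suppose that $n\geq r(\C)$, and let $\C^\circ$ be generated by the $n$-ary members of $\C$. Its atlas has the same monoid $P$, and its schemes satisfy $\Sigma_I\leq\Sigma_I^\circ$. By \eqref{eq:main}, every $n$-ary member of $\sPol S(\Sigma_I)$ extends by constants to a member of $\C^\circ$. By Lemma~\ref{lem:lowarity}, $\Sigma_I$ and $\Sigma_I^\circ$ therefore have the same valid equations, guards, and pure clauses of length at most $n$. The guards determine all clauses that are not pure.

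Let $c$ be a saturated pure clause of $D_I^\circ$. By (a2), it is preserved by $P$ and lies in $D^\circ_{\cl c}$. Its subclauses of length at most $n$ thus lie in $D_{\cl c}$. Since $n\geq r(\C)$, we get $c\in D_{\cl c}\subseteq D_I$. The two atlases coincide, and so $\C^\circ=\C$.
\end{proof}

\section{Deferred proofs}\label{sec:proofs}

\subsection{Schemes}\label{sec:proofs3}

\begin{proof}[Proof of Lemma~\ref{lem:guards}]
(1) Add the atoms of $g$ to $d$ one at a time, using (s3). For the last assertion, take $d=e_i$ with $i\in B$.

(2) If $\eps$ has at least two variables, it is valid. If it has one, it lies in $D$ by (s8), and (1) applies. If it has none, the relation is $\top$ or $g$.

(3) A literal $\lambda$ of $B$ that guards $B$ lies in $D$, so $[\lambda]\in H_B$ by (s8). Conversely, let $[\lambda]\in H_B$. Then $\lambda\in D$, and since $e_\lambda$ guards $B$, part (1) gives $e_\lambda+\lambda\in D$.

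Now let $\neg W\neq\top$ be a disjunction as in the statement. Its variables with sorts outside $B$ occur only in guard literals. An equation with sorts in $B$ that is false throughout $W$ is a sum of disjuncts with sorts in $B$ and possibly of $0=1$. Its class therefore lies in $H_B$. So all literals of $\neg W$ guard $B$, and all its equations are valid. If the rank is $0$, then $\neg W\in D$ by (1).

(4) By (s8), $e_\alpha+e_\beta\in D$. Now apply (s7) and (s1).

(5) Let $c+e_i\in D$. All atoms of $c$ guard the block of $i$. If $c$ is pure, then $c+e_i\in K(\Sigma)$ by definition. Otherwise we use (4) and (3). The assertion about shadows follows from (1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:closed}]
The numbers (1)--(5) refer to Lemma~\ref{lem:guards}. Let $\rho,\rho'\in K(\Sigma)$ be different from $\top$.

\emph{Universal quantification} deletes one disjunct. Deleting a literal clearly keeps us in $K(\Sigma)$. Deleting an equation is covered by (1) if the rank is $1$, and by (3) if it is larger.

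\emph{Identification.} A pure clause turns into a subclause or into $\top$. If the block of $\rho$ is unary, (3) applies. So let $\rho=g\lor\eps$ have rank $1$ and a block $B$ that is not unary. There are three possibilities.
\begin{itemize}
\item Two variables of $g$ are identified. This deletes a literal or gives $\top$.
\item Two variables of $\eps$ are identified. This does not change $[\eps]$, so (2) applies if $B$ is linear. If $B$ is nonlinear, the result is $g$ or $\top$.
\item The variable of a literal $\lambda$ of $g$ is identified with a variable of $\eps$. Then $\lambda+e_\lambda\in D$, so $B$ is nonlinear by (4). Thus $\eps$ has the form $\bar\lambda\leftrightarrow\mu$ with $\bar\lambda\sim\mu$, and the result is the clause $g+\mu$. We have $\bar\lambda\in D$ by (s5), $\mu\in D$ by (s1), and $g+\mu\in D$ by (1).
\end{itemize}

\emph{Composition} along $x$. We use the notation of \eqref{eq:comp} and distinguish three cases.

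\emph{Case 1: $x$ is fixed in both relations.} If the two literals on $x$ are equal, the result is $\top$. Otherwise it is $\sigma\lor\sigma'$. Take shadows $d+\lambda$ of $\rho$ and $d'+\bar\lambda$ of $\rho'$, where $\lambda$ and $\bar\lambda$ are the literals on $x$. By (5) and (s2), $d+d'\in D$. If both ranks are $0$, we are done. If exactly one rank is positive, then $d+d'\in D$ shows that all literals of the result guard the corresponding block. If both are positive, then the two blocks coincide and are unary by (4), and (3) applies.

\emph{Case 2: $x$ is moving in both relations.} Then they have the same block $B$. If $B$ is unary, (3) applies. Otherwise both ranks are $1$. The equation $\eps\oplus\eps'$ has its class in $H_B$ and has at least two variables, exactly two if $B$ is nonlinear. So it is valid.

\emph{Case 3: $x$ is fixed in $\rho$, with literal $\lambda$, and moving in $\rho'$.} Let $B$ be the block of $\rho'$, so that $\lambda$ is a literal of $B$. Let $d+\lambda\in D$ be a shadow of $\rho$.

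Suppose that $B$ is linear. By (s8), $[\lambda]\in H_B$ and $d+e_\lambda\in D$. So $[\lambda\oplus\eps']\in H_B$, and all atoms of $d$ guard $B$. If $\rho$ has rank $0$ and $\rho'$ has rank $1$, then (2) applies. Otherwise $B$ is unary, and by (4) it is also the block of $\rho$ if $\rho$ has positive rank. Then (3) applies.

Suppose that $B$ is nonlinear. Then $\sigma'$ is a pure clause of guards of $B$, and $\lambda\oplus\eps'$ is a literal $\mu\sim\lambda$. By (s1) and (1), $d+\mu+\sigma'\in D$. If $\rho$ has rank $0$, this clause is the result. Otherwise it shows that $\mu$ and the literals of $\sigma'$ guard the block of $\rho$. The result has the same equations as $\rho$, so it lies in $K(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extract}]
Let $D$ be the set of clauses in $S$. It is a downset because $S$ is closed under $\forall$. Call two sorts related if they occur in a common equation from $S$ with at least two variables. This relation is reflexive because of the equalities, and transitive by composition. Its classes are the blocks. We declare a block linear if it carries an equation from $S$ with at least three variables.

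Let $B$ be linear and let $\bs f\in\sPol S$. Preserving $x^i+y^j=b$ means that $f_j(\bs x+(b,\dots,b))=f_i(\bs x)+b$. Together with Observation~\ref{obs:affine}, this shows that $f_i=\ell+t_i$ on all of $B$. Condition \eqref{eq:affine} is linear in $(\bs v,b)$. Hence there is a subspace $H_B$ such that an equation with at least one variable and sorts in $B$ lies in $S$ if and only if its class lies in $H_B$. This includes the first half of (s8).

Let $B$ be nonlinear, and let $H_B$ be spanned by the classes of the binary equations from $S$ on $B$. If $x^i+y^i=1$ lies in $S$ for some $i\in B$, then composition yields all binary equations on $B$. If not, there are constants $t_i$ such that the binary equations from $S$ on $B$ are exactly $x^i+y^j=t_i+t_j$. In both cases $H_B$ has the required projection, and the valid equations of $B$ are those in $S$.

We now check the rules.
\begin{itemize}
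\item Rules (s2) and (s3), and rule (s1) for literals, are compositions. Rules (s4) and (s6) are conjunctions.
\item For (s1) with $e_i\sim e_j$, write an equation from $S$ as $x^i=u^j+\ell(\bs w)$ with $\ell$ affine. Then $c\lor u=v$ is defined by
\[
\exists x\,\exists y\,\exists\bs w\ (c\lor x=y)\land(x=u+\ell(\bs w))\land(y=v+\ell(\bs w)).
\]
\item For (s5), identifying variables gives $\lambda(x)\lor x=y$. This equals $\lambda(x)\lor\bar\lambda(y)$, and we quantify $x$ universally.
\item For (s7), let $\bs f\in\sPol S$. Suppose that $f_i$ depends on the $p$-th argument and $f_j$ on the $q$-th, with $p\neq q$. Two rows differing only at $p$ and two rows differing only at $q$ then violate $e_i+e_j$. So $f_i=x_p+t_i$ and $f_j=x_p+t_j$ for one $p$. Hence $S$ contains $x^i+y^i+u^j+v^j=0$ and $x^i+y^i=1$.
\item For the second half of (s8), $c\lor x=y$ is defined by
\[
\exists z\,\exists w\ (c\lor\lambda(z))\land(c\lor\lambda(w))\land(x+y+z+w=0).
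\]
\end{itemize}
Thus we have a scheme $\Sigma$.

Let $\rho$ be a key relation in the form \eqref{eq:normal}. If $\rho\in K(\Sigma)$, then its shadow and the equations $x_j=\ell_j(\bs y)$ lie in $S$. They define $\rho$ by
\[
\exists\bs v\ \Bigl(c\lor\bigvee_j x_j=v_j\Bigr)\land\bigwedge_j v_j=\ell_j(\bs y),
\]
so $\rho\in S$. Conversely, let $\rho\in S$. Its shadow lies in $D$ by Theorem~\ref{thm:tools}(3). Each equation $x_j=\ell_j(\bs y)$ lies in $S$ by universal quantification, so it is valid. This settles the ranks $0$ and $1$. If the rank is at least $2$, the pivots lie in one unary block $B$ by Lemma~\ref{lem:guards}(4). Since $\nu\in H_B$, all equations of $\rho$ are then valid equations of $B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nonew}]
Let the given relation be the conjunction of $\neg W_1,\dots,\neg W_p\in K(\Sigma)$, written in its own variables and with all $W_j$ nonempty. It is false throughout each $W_j$. For a clause, the assertion follows from Lemma~\ref{lem:shadow}, Lemma~\ref{lem:guards}(5) and (s4).

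Now consider an equation $\eps$ with $n\geq2$ variables. None of them is dummy in any $\neg W_j$. If some $\neg W_j$ has no fixed variable, then $\eps$ is one of its equations and hence valid. So assume that every $\neg W_j$ has a fixed variable.

If $n=2$, write $\eps$ as $\lambda\leftrightarrow\mu$. Each $W_j$ is a single point, so both $\lambda+\bar\mu$ and $\bar\lambda+\mu$ lie in $D$. By (s6), $\eps$ is valid.

Let $n\geq3$. By Lemma~\ref{lem:closed}, the conjunctions of members of $K(\Sigma)$ form a quantified relational clone. Let $\Sigma'$ be its scheme. By the first paragraph, $D'=D$. The sorts of $\eps$ lie in a linear block of $\Sigma'$. A shadow $d\in D$ of $\neg W_1$ has at least two atoms. By (s8) for $\Sigma'$, we have $e_\alpha+e_\beta\in D$ whenever $\alpha+\beta\leq d$. By Lemma~\ref{lem:guards}(4) for $\Sigma$, all atoms of $d$ then belong to one unary block $B$ of $\Sigma$. So all literals and equations of $\neg W_1$ have sorts in $B$ and classes in $H_B$. The equation $\eps$ is a sum of some of them and possibly of $0=1$. Hence $[\eps]\in H_B$, and $\eps$ is valid.
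\end{proof}

\subsection{Atlases}\label{sec:proofs4}

\begin{proof}[Proof of Lemma~\ref{lem:A2}]
Fix $I\in\I$. By Lemma~\ref{lem:local}, we must show that the relations in (a2) lie in $S$. The following claim adapts an argument from the proof of the Galois connection for surjective operations \cite{BBCJK,DZ}.

\begin{claim}
Let $\tau(\bs x)\in S_I$ be nonempty and let $\bs a\notin\tau$. There is a key relation $\neg W\in S$ in variables $\bs x,\bs y$ with sorts in $I$ such that $\tau$ is false throughout $W$ and some tuple of $W$ extends $\bs a$.
\end{claim}

To prove it, let $\bs y$ consist of two variables of each sort in $I$, and let $\bs b$ give them the values $0$ and $1$. Consider all tuples whose $\bs x$-part lies in $\tau$. An operation of $\C$ sending them to $(\bs a,\bs b)$ would be non-constant on every sort in $I$. It would therefore preserve $S_I$, which is impossible. Corollary~\ref{cor:sep} now gives the claim.

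\emph{Saturated clauses.} Let $c\in D_I$ be saturated and nonempty. The claim, Theorem~\ref{thm:tools}(3) and Lemma~\ref{lem:shadow} give a clause $d\in S$ with sorts in $I$ and $d\geq c$. Then $d\in D_I$, so $d$ has the same atoms as $c$. Merging repeated atoms gives $c\in S$.

\emph{Equations.} Let $\eps(\bs x)$ be a valid equation of a block $B$. For $i\in B$ the clause $g_B+e_i$ is saturated, so it lies in $S$. For each $\bs a\notin\eps$, take a relation $\rho_{\bs a}=\neg W$ from the claim and discard its dummy variables. None of these is in $\bs x$, since $\eps$ is false throughout $W$. We have $\rho_{\bs a}\in K(\Sigma_I)$, and $\eps$ is the conjunction of the relations $\forall\bs y\,\rho_{\bs a}$. We show the following.
\begin{itemize}
\item[$(*)$] The literals of $\rho_{\bs a}$ on $\bs y$ guard $B$. If a variable in $\bs y$ is moving, then $B$ is unary and contains its sort.
\end{itemize}

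Suppose first that some variable in $\bs x$ is moving. Then $B$ is the block of $\rho_{\bs a}$. Substituting the fixed values into $\eps$ gives an equation of $\rho_{\bs a}$ that does not involve $\bs y$. If $B$ is not unary, this is the only equation of $\rho_{\bs a}$, so no variable in $\bs y$ is moving.

Suppose next that all variables in $\bs x$ are fixed. Let $d+\lambda+\mu\in D_I$ be a shadow, where $\lambda$ and $\mu$ are the literals on two variables in $\bs x$. If $B$ is linear, then $d+e_\lambda\in D_I$ by (s8). If $B$ is nonlinear, then $\eps$ is $\mu\leftrightarrow\bar\lambda$, and $d+e_\lambda\in D_I$ by (s1) and (s4). So all atoms of $d$ guard $B$, and $(*)$ follows from Lemma~\ref{lem:guards}(4).

Put $\gamma=g_B\lor\eps$. By $(*)$, we have $\srt\rho_{\bs a}\subseteq\srt\gamma$; note that $g_B$ contains every $e_i$ with $i\in B$ if $B$ is unary. Hence $\eps\in S_{\cl\gamma}$. For $i\in\srt\eps$ we also have $g_B+e_i\in S_{\cl\gamma}$. Composing these two relations gives $\gamma\in S_{\cl\gamma}$.

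It remains to show that $P$ preserves $\gamma$. Suppose that $\pi\in P$ does not. Then $\pi$ is constant on a sort of $\gamma$, and by Lemma~\ref{lem:const} some tuple falsifying $\gamma$ agrees with $\pi$. Let $\bs a$ be its $\bs x$-part. The pattern $\pi$ must be constant on a sort of $\eps$, because otherwise it would fail to preserve $g_B+e_i$ for $i\in\srt\eps$. So $\pi$ makes an atom $e_i$ of $B$ true. This atom cannot occur in $g_B$, and hence $B$ is not unary.

By $(*)$, all variables in $\bs y$ are now fixed, and their literals occur in $g_B$. These literals can be made false in agreement with $\pi$. Thus $\bs a$ extends to a tuple that agrees with $\pi$ and falsifies $\rho_{\bs a}$. By Lemma~\ref{lem:const}, $\pi$ does not preserve $\rho_{\bs a}\in S$, a contradiction. So $\gamma$ is global.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:global}]
Let $\tau\neq\top$ arise from a global relation $\rho$ by identification, or from global relations $\rho,\rho'$ by composition. Clearly $P$ preserves $\tau$. Choose $\pi\in P$ with support $I=\cl\tau$. It suffices to show that all sorts of $\rho$ and $\rho'$ lie in $I$. Indeed, these relations then lie in $K(\Sigma_I)$ by (a1) and Theorem~\ref{thm:scheme}, and so does $\tau$ by Lemma~\ref{lem:closed}.

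We keep any variables that have become dummy in $\tau$. The other variables have sorts in $I$, so some tuple $\bs a\notin\tau$ agrees with $\pi$. In the case of identification, $\bs a$ yields a tuple outside $\rho$ that agrees with $\pi$. Since $\pi$ preserves $\rho$, Lemma~\ref{lem:const} gives $\srt\rho\subseteq I$.

In the case of composition along $x$, the tuple $\bs a$ falsifies $\sigma$, $\sigma'$ and $\eps\oplus\eps'$ in \eqref{eq:comp}. So one value of $x$ falsifies $\rho$, and the other falsifies $\rho'$. If $\pi$ were constant on the sort of $x$, one of these two tuples would agree with $\pi$, contrary to Lemma~\ref{lem:const}. Hence the sort of $x$ lies in $I$, and both tuples agree with $\pi$. Lemma~\ref{lem:const} now gives $\srt\rho\cup\srt\rho'\subseteq I$.
\end{proof}

\subsection{Operations of small arity}\label{sec:proofs5}

\begin{proof}[Proof of Lemma~\ref{lem:lowarity}]
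Let $\Sigma\leq\Sigma'$ be the schemes of $S$ and $S'$.

\emph{Step 1: every $n$-ary $\bs f\in\Pol S$ preserves $S'$.} The pattern $\pi=\pi(\bs f)$ lies in $\Pol S$ by Lemma~\ref{lem:local}. By Lemma~\ref{lem:const}, no valid equation involves both a constant and a non-constant sort of $\pi$. So $J=\supp\pi$ is a union of blocks.

We first find $\bs f'\in\Pol S$ that equals $\bs f$ on $J$ and is idempotent on the other sorts. Take a variable for each sort in $J$ and each row in $\{0,1\}^n$. Take also a variable for each other sort and each of the two constant rows. Let $\bs t_1,\dots,\bs t_n$ be the columns, and let $\bs a$ be the tuple of required values.

If $\bs f'$ does not exist, Corollary~\ref{cor:sep} gives a member of $K(\Sigma)$ that contains all $\bs t_j$ and omits $\bs a$. It has the form $\sigma\lor\tau$, where $\sigma$ has its sorts in $J$ and $\tau$ has its sorts outside $J$. On the variables of $\tau$, all $\bs t_j$ coincide with $\bs a$. So $\sigma$ holds at all $\bs t_j$ and fails at $\bs f(\bs t_1,\dots,\bs t_n)$. This is impossible, because $\sigma\in S$ by universal quantification. Thus $\bs f=\pi\circ\bs f'$, where $\bs f'$ is surjective and $n$-ary.

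It remains to show that $\pi$ preserves $S'$. It is the product of the patterns $\pi_B$, where $B$ runs over the blocks outside $J$, and $\pi_B$ equals $\pi$ on $B$ and $*$ elsewhere. Fix such a block $B$. After renaming the elements of each sort, we may assume that $\pi$ is $0$ on $B$. Then all literals and equations from $S$ with sorts in $B$ have right-hand side $0$. In particular, $B$ is not unary. By (s5), no literal of $B$ guards $B$.

We look for a binary $\bs h\in\Pol S$ that is idempotent outside $B$ and satisfies $h_i(0,0)=h_i(1,1)=0$ and $h_i(1,0)=1$ for $i\in B$. Take a variable for each prescribed value. Let $\bs t_1,\bs t_2$ be the columns, and let $\bs a$ be the tuple of required values. Then $\bs a=\bs t_1+\bs t_2$ on the sorts in $B$, and $\bs a=\bs t_1=\bs t_2$ elsewhere.

If $\bs h$ does not exist, some member of $K(\Sigma)$ contains $\bs t_1,\bs t_2$ and omits $\bs a$. Its part with sorts in $B$ must hold at $\bs t_1$ and $\bs t_2$ and fail at their sum. This part is either a single homogeneous equation or a clause in literals $0_i$. The former is clearly impossible. In the latter case all literals belong to the row $(1,0)$, since they fail at $\bs a$, and so they also fail at $\bs t_1$. Hence $\bs h$ exists. It is surjective and $\bs h(x,x)=\pi_B(x)$, which completes Step~1.

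By Step 1 and Corollary~\ref{cor:sep}, we have the following.
\begin{itemize}
\item[$(**)$] Given $\gamma\in S'$, a tuple $\bs a\notin\gamma$, and at most $n$ tuples of $\gamma$, some member of $K(\Sigma)$ contains these tuples and omits $\bs a$.
\end{itemize}
In particular, members of $S'$ with at most three tuples lie in $S$. This covers the binary equations and the pure clauses of length at most $2$.

\emph{Step 2: valid equations.} A sort lies in a linear block if and only if all polymorphisms are affine on it. It lies in a unary block if and only if they all depend on at most one argument there. By Post's classification \cite{Post}, a clone on $\{0,1\}$ has either property as soon as its ternary operations do. So $\Sigma$ and $\Sigma'$ have the same linear sorts and the same unary sorts. Their nonlinear blocks, with their valid equations, agree by Step~1.

Let $i,j$ be distinct sorts in a linear block of $\Sigma'$. Apply $(**)$ to the equation $x^i+y^i+u^j+v^j=0$, the tuples $(0,1,0,1)$ and $(0,0,0,0)$, and $\bs a=(0,1,0,0)$. The resulting member of $K(\Sigma)$ involves both sorts, since on each sort $\bs a$ coincides with one of the two tuples. If $i$ and $j$ were in different blocks of $\Sigma$, its shadow would contain an atom of each, contrary to Lemma~\ref{lem:guards}(4). So the blocks agree.

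On a linear block, \eqref{eq:affine} shows that a polymorphism $\bs f$ of $S$ preserves an equation if and only if $\bs f(x,\dots,x)$ does. By Step~1, the valid equations therefore agree.

\emph{Step 3: guards.} Let $\alpha$ be an atom that is not a literal of a nonlinear block. By Lemma~\ref{lem:guards}(1) and (4), $\alpha$ guards $B$ if and only if $B$ is unary, $\alpha$ is an atom of $B$, and $\alpha\in D$. This condition is the same for both schemes.

For the remaining cases, let $\gamma\in D'$ have at most $n$ variables, and let $\bs a\notin\gamma$. All tuples at Hamming distance $1$ from $\bs a$ lie in $\gamma$. So $(**)$ gives $\rho\in K(\Sigma)$ that omits $\bs a$ and in which no variable of $\gamma$ is dummy. Let $c$ be the pure clause falsified only by $\bs a$. The literals of $\rho$ are among those of $c$.

Take $\gamma=\lambda+e_i$, where $\lambda$ is a literal of a nonlinear block, so that $c=\lambda+0_i+1_i$. If $\rho$ has rank $0$, then $\gamma\in D$ by (s4). If $\rho$ has positive rank and the variable of $\lambda$ is fixed, then $\lambda$ guards the block of $\rho$, which contains $i$. If the variable of $\lambda$ is moving, then $\rho$ has a nonlinear block. It then has one binary equation and one literal $\mu\in\{0_i,1_i\}$, which guards the block of $i$. The equation is false when $\lambda$ and $\bar\mu$ are false, so $\lambda\sim\mu$. By (s1), $\gamma\in D$ again.

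\emph{Step 4: pure clauses.} Suppose that $\gamma$ is a minimal pure clause in $D'\setminus D$ and has length at most $n$. Its length is at least $3$ by Step~1. Take $\rho$ as in Step~3; now $c=\gamma$. Since $\gamma\notin D$, the relation $\rho$ has positive rank. Let $B$ be its block. The literals of $\gamma$ on fixed variables guard $B$. There are at least two moving variables, and any two of their literals $\lambda,\mu$ satisfy $\lambda+\mu\in D$.

If $B$ is nonlinear, there are exactly two moving variables, and $\gamma\in D$ by Lemma~\ref{lem:guards}(1). If $B$ is linear, it is unary by Lemma~\ref{lem:guards}(4). The literals on moving variables lie in $D$, so they guard $B$ too, and again $\gamma\in D$. Both cases contradict the choice of $\gamma$.
\end{proof}

\end{document}
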